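\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}

\title{Bispectral Darboux Transformations of Airy Operators:\\
A Proof by Counting Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasman and Rothstein showed that certain Wronskian Darboux transformations of a
generalized Airy operator $L_0$ are bispectral. A short, self-contained proof is
given here, with their restrictions on degrees and supports removed. The
Wronskians are factors, in the Weyl algebra, of products $g(x)h(L_0)$, and the
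bispectral anti-automorphism permutes these products. The rank--nullity theorem
then does the work of the degree estimates and noncommutative fractions of
earlier proofs. The same count identifies the dual transformation and classifies
the operators involved.
\end{abstract}

\section{Introduction}

The bispectral problem asks for ordinary differential operators $L$, $\Lambda$
and a nonzero function $\psi$ with
\[
L(x,\partial_x)\psi(x,z)=p(z)\psi(x,z),\qquad
\Lambda(z,\partial_z)\psi(x,z)=q(x)\psi(x,z),
\]
where $p$ and $q$ are nonconstant. Duistermaat and Gr\"unbaum \cite{DG} solved
it for $L$ of order two. Wilson \cite{W} passed to commutative rings of operators
sharing the eigenfunction $\psi$, and found all maximal bispectral rings of rank
one. (The rank is the greatest common divisor of the orders that occur.) Examples
of every higher rank arise by Darboux transformation of the generalized Airy
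operators
\[
L_0=\rho(\partial)-x,\qquad
\rho(t)=t^r-a_{r-2}t^{r-2}-\dots-a_1t,\qquad r>1 .
\]

We recall the setting of Kasman and Rothstein \cite{KR}. Let $\D$ be the ring of
differential operators with rational coefficients, and $\W\subset\D$ the Weyl
algebra of those with polynomial coefficients. Since $[L_0,\partial]=1$, the
rules $x^\flat=L_0$, $\partial^\flat=\partial$ define an anti-automorphism of
$\W$. It satisfies $L_0^\flat=x$, so it is an involution. For $f\in\ker L_0$ put
$\hat f(x,z)=f(x+z)$. Then
\begin{equation}\label{eq:flat}
T(x,\partial_x)\hat f=T^\flat(z,\partial_z)\hat f\qquad(T\in\W).
\end{equation}
Indeed, this holds for $T=x$ and $T=\partial$, and operators in $x$ commute with
operators in $z$. In particular $L_0\hat f=z\hat f$.

For nonzero $T\in\W$ with leading coefficient $a_T$, write $\tilde T=a_T^{-1}T$
and define
\[
R_T=\{p\in\C[z] : T\,p(L_0)\in\D T\}.
\]
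Each $p$ in this ring determines a unique $L_p\in\D$ with
$\tilde T\,p(L_0)=L_p\tilde T$. The $L_p$ form a commutative ring
$\R_T\cong R_T$, called \emph{nontrivial} if it is larger than $\C$. Comparing
the two highest coefficients shows that $L_p$, like $p(L_0)$, has order
$r\deg p$, constant leading coefficient and vanishing second coefficient. The
following criterion is from \cite{KR}.

\begin{proposition}\label{prop:criterion}
If $\R_T$ and $\R_{T^\flat}$ are both nontrivial, then both are bispectral.
\end{proposition}

\begin{proof}
Take $0\ne f\in\ker L_0$ and set
$\psi_T=T\hat f/\bigl(a_T(x)\,a_{T^\flat}(z)\bigr)$. For distinct values of $z$
the eigenfunctions $f(x+z)$ of $L_0$ are independent, so $T$ cannot kill them
all, and $\psi_T\neq0$. The definition of $L_p$ gives $L_p\psi_T=p(z)\psi_T$. By
\eqref{eq:flat}, $\psi_T(x,z)=\psi_{T^\flat}(z,x)$, so the same statement for
$T^\flat$ supplies the equations in $z$.
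\end{proof}

The result to be proved is the following.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_r$ be a basis of $\ker L_0$. Let
$\lambda_1,\dots,\lambda_n\in\C$, and let $p_1,\dots,p_n$ be polynomials such
that, for each $\lambda$, the $p_i$ with $\lambda_i=\lambda$ are linearly
independent. Put
\[
\phi_{ij}=p_i(\partial_z)\hat f_j\big|_{z=\lambda_i},\qquad
\bar Ku=|Wr(\phi_{11},\dots,\phi_{nr},u)| .
\]
Then $\bar K$ is an element of $\W$ of order $rn$, and the rings $\R_{\bar K}$
and $\R_{\bar K^\flat}$ are nontrivial and bispectral, of rank $r$.
\end{theorem}

The main theorem of \cite{KR} is the case of distinct $\lambda_i$ and
$\deg p_i=1$. (Our $\R_T$ is written $\R_{T,L_0}$ there.) The difficulty lies in
the second ring, because the solutions of $\bar K^\flat$ are not given. Kasman
and Rothstein bound the degrees of the coefficients of $\bar K$, construct those
solutions when $a_{\bar K}$ has simple roots, and indicate a limiting argument
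for the other cases.

The general statement is also known. Bakalov, Horozov and Yakimov
\cite[Section 4]{BHY1} obtained it independently within Sato's theory, and
Rothstein \cite{R} gave explicit formulas in terms of Calogero--Moser matrices.
The shortest earlier route known to us is that of \cite[Theorem 3.2]{BHY2}, which
is also the work closest to this one. One finds a factorization
$h(L_0)=Q\,g(x)^{-1}\bar K$ with $Q\in\W$, inverts it to get
$g(x)=\bar K\,h(L_0)^{-1}Q$, and applies $\flat$ to this identity. That takes
only a few lines, but it needs a ring of noncommutative fractions and an
extension of $\flat$ to it. Geiger, Horozov and Yakimov \cite{GHY} provide these
by Ore localization, and determine the possible kernels in a separate argument.

The idea of applying $\flat$ to a factorization is taken from \cite{BHY1,BHY2}.
The simplification is to use the plain product $g(x)h(L_0)=B\bar K$ and count
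solutions. No operator of positive order is inverted, $\flat$ is used only on
$\W$, and no formal wave functions, degree estimates or limits appear. The proof
is complete at the end of Section~\ref{sec:bisp}. Section~\ref{sec:disc} shows
that the same count also gives the classification.

\subsection{Notation}

We write $\partial=\partial_x$, $Wr$ for the Wronskian matrix and $|M|$ for the
determinant of $M$. Only textbook facts are assumed. The solutions of $L_0$ are
entire, and by Abel's formula $|Wr(f_1,\dots,f_r)|$ is constant. Independent
analytic functions have a nonzero Wronskian. A nonzero operator of order $m$ has
at most $m$ independent solutions on a domain, and exactly $m$ near a nonsingular
point. The ring $\D$ admits division with remainder.

\section{The Space $E$ and the Operator $\bar K$}

Both statements of this section are standard, and versions of them appear in
\cite[Section 2]{KR}. Let $E$ be the linear span of the entire functions
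\begin{equation}\label{eq:basis}
f_j^{(k)}(x+\lambda),\qquad 1\le j\le r,\quad k\ge0,\quad\lambda\in\C .
\end{equation}

\begin{lemma}\label{lem:E}
The functions \eqref{eq:basis} are linearly independent, and $\W E\subset E$.
Every element of $E$ is killed by a nonzero polynomial in $L_0$. For each
polynomial $h\ne0$, the operator $h(L_0)$ has $r\deg h$ independent solutions in
$E$.
\end{lemma}

\begin{proof}
Differentiating $\rho(\partial)f_j=xf_j$ and translating gives
\[
(L_0-\lambda)\,f_j^{(k)}(x+\lambda)=k\,f_j^{(k-1)}(x+\lambda).
\]
So $E$ is stable under $L_0$ as well as $\partial$, hence under
$x=\rho(\partial)-L_0$. Also $f_j^{(k)}(x+\lambda)$ is killed by
$(L_0-\lambda)^{k+1}$. Generalized eigenspaces are independent, so it suffices to
prove independence for a single $\lambda$. If $k$ is the highest derivative in a
nontrivial relation, then $(L_0-\lambda)^k$ turns it into a nontrivial relation
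among the $f_j(x+\lambda)$, which is impossible. Finally, $h(L_0)$ kills the
$r\deg h$ functions \eqref{eq:basis} in which $k$ is less than the multiplicity
of $\lambda$ as a root of $h$.
\end{proof}

\begin{lemma}\label{lem:K}
The operator $\bar K$ lies in $\W$, has order $N=rn$, and has $N$ independent
solutions in $E$.
\end{lemma}

\begin{proof}
The functions $\phi_{ij}=(p_i(\partial)f_j)(x+\lambda_i)$ lie in $E$ and are
killed by $\bar K$. They are independent by Lemma~\ref{lem:E} and the hypothesis
on the $p_i$, so $\bar K$ has order $N$.

Let $\Omega=Wr(f_1,\dots,f_r)$. The Airy equation writes any derivative of $f_j$
as a combination of $f_j,\dots,f_j^{(r-1)}$ with polynomial coefficients that do
not depend on $j$. Hence the $(N+1)\times N$ matrix
$(\phi_{ij}^{(m)})_{0\le m\le N}$ is a polynomial matrix times
\[
\operatorname{diag}\bigl(\Omega(x+\lambda_1),\dots,\Omega(x+\lambda_n)\bigr).
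\]
This last factor has constant determinant. So the maximal minors of
$(\phi_{ij}^{(m)})$ are polynomials, and up to sign they are the coefficients of
$\bar K$.
\end{proof}

\section{Bispectrality}\label{sec:bisp}

\begin{definition}
For nonzero $T\in\W$ let $\nu(T)=\dim\{u\in E:Tu=0\}$, so that
$\nu(T)\le\ord T$. Call $T$ \emph{full} if $\nu(T)=\ord T$.
\end{definition}

Lemma~\ref{lem:K} says that $\bar K$ is full. By Lemma~\ref{lem:E}, so is
$g(x)h(L_0)$ for any nonzero polynomials $g$ and $h$.

\begin{lemma}\label{lem:factor}
If $S,T\in\W$ and $ST$ is full, then $S$ and $T$ are full.
\end{lemma}

\begin{proof}
Both act on $E$, so rank--nullity gives
\[
\ord S+\ord T=\nu(ST)\le\nu(S)+\nu(T).
\]
Neither $\nu(S)\le\ord S$ nor $\nu(T)\le\ord T$ can therefore be strict.
\end{proof}

\begin{theorem}\label{thm:dual}
If $T$ is full, then $R_T$ contains a nonzero ideal of $\C[z]$, and $T^\flat$ is
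full.
\end{theorem}

\begin{proof}
Choose $h\neq0$ such that $h(L_0)$ kills the solutions of $T$ in $E$, and divide
$h(L_0)$ by $T$ on the right. The remainder has order less than $\ord T$ and
kills $\ord T$ independent functions, so it is zero. Thus $h(L_0)=QT$ with
$Q\in\D$, and $h\,\C[z]\subset R_T$.

Let $g$ be a common denominator of the coefficients of $Q$, so that
$B=gQ\in\W$. Then
\begin{equation}\label{eq:key}
g(x)h(L_0)=BT,\qquad\text{and applying $\flat$,}\qquad
h(x)g(L_0)=T^\flat B^\flat .
\end{equation}
Since $h(x)g(L_0)$ is full, so is its factor $T^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:K}, $\bar K$ is a full element of $\W$ of order $rn$. Apply
Theorem~\ref{thm:dual} first to $\bar K$ and then to $\bar K^\flat$. Each of
$R_{\bar K}$ and $R_{\bar K^\flat}$ contains polynomials of all large degrees, so
$\R_{\bar K}$ and $\R_{\bar K^\flat}$ are nontrivial and of rank $r$. They are
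bispectral by Proposition~\ref{prop:criterion}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Example}

Take $L_0=\partial^2-x$, $n=1$, $\lambda_1=\lambda$ and $p_1(t)=t+\gamma$, and
put $\kappa=\gamma^2-\lambda$. Up to a constant factor, $\bar K$ is
\[
T_\gamma=(x-\kappa)(L_0-\lambda)-\partial+\gamma .
\]
The two identities \eqref{eq:key} read
\[
(x-\kappa)^2(L_0-\lambda)^2=T_{-\gamma}T_\gamma,\qquad
(x-\lambda)^2(L_0-\kappa)^2=T_\gamma^\flat\,T_{-\gamma}^\flat .
\]
The operator $T_\gamma^\flat$ is $T_\gamma$ with $\lambda$ and $\kappa$
interchanged, as was found in \cite{KR}.

\subsection{Classification and the Involution}

Let $\mathcal S$ be the span of the distributions
$\delta_\lambda\circ\partial_z^k$. A subspace $C\subset\mathcal S$ is
\emph{homogeneous} if it is spanned by elements each supported at one point. The
data of Theorem~\ref{thm:main} amount to a basis
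$\delta_{\lambda_i}\circ p_i(\partial_z)$ of a finite dimensional homogeneous
$C$. We write $\bar K_C$ for the corresponding Wronskian operator, which is
defined up to a constant factor, and put $\bar K_0=1$.

\begin{theorem}\label{thm:class}
For nonzero $T\in\W$ the following are equivalent, and they hold for $T$ if and
only if they hold for $T^\flat$.
\begin{enumerate}
\item[(a)] $T$ is full.
\item[(b)] $T$ is a left or right factor in $\W$ of a nonzero product
$g(x)h(L_0)$.
\item[(c)] $\R_T$ is nontrivial.
\item[(d)] $T=\mu(x)\bar K_C$ for a rational function $\mu$ and a finite
dimensional homogeneous $C$.
\end{enumerate}
In {\rm(d)} one may take $C=\{c\in\mathcal S:c\circ T^\flat(z,\partial_z)=0\}$.
\end{theorem}

\begin{proof}
Section~\ref{sec:bisp} gives (a)$\Leftrightarrow$(b), (a)$\Rightarrow$(c) and the
invariance of (a) under $\flat$. Lemma~\ref{lem:K} gives (d)$\Rightarrow$(a).

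Assume (c), with $p\in R_T$ nonconstant. On a small disc about a generic point,
$p(L_0)$ preserves the solution space of $T$, which has dimension $\ord T$. By
the Cayley--Hamilton theorem some nonzero $h(L_0)$ kills that space. All
solutions of $h(L_0)$ come from $E$, by the count in Lemma~\ref{lem:E}, so (a)
holds.

Assume (a). By Lemma~\ref{lem:E}, the map $c\otimes f\mapsto c(\hat f)$
identifies $\mathcal S\otimes\ker L_0$ with $E$. By \eqref{eq:flat}, $T$ acts
there as $c\otimes f\mapsto(c\circ T^\flat)\otimes f$. Its kernel is therefore
$C\otimes\ker L_0$, with $C$ as stated. This $C$ is homogeneous, because
composing with $T^\flat$ does not enlarge supports. Now $T$ and $\bar K_C$ are
full and have the same solutions, so they have the same monic form. This is (d).
\end{proof}

Taking $T=\bar K_C^\flat$ yields
\[
\bar K_C^\flat=\mu(x)\,\bar K_{C^\beta},\qquad
C^\beta=\{c\in\mathcal S:c\circ\bar K_C(z,\partial_z)=0\}.
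\]
This formula and the equivalence of (c) with (d) are the two statements that
\cite{KR} conjectures for general homogeneous $C$. They are known in other
language from \cite[Section 4]{BHY1}; see also \cite{GHY}. We have not seen the
self-dual condition (b) used before.

\subsection{General Remarks}

Section~\ref{sec:bisp} applies without change in rank one. There $L_0$ is
replaced by $\partial$, the map $\flat$ interchanges $x$ and $\partial$, and $E$
is spanned by the functions $x^ke^{\lambda x}$. In that case the conclusion goes
back to Wilson \cite{W}, and Mukhin, Tarasov and Varchenko \cite{MTV} describe
the dual kernel. Identities without denominators were also carried through the
anti-isomorphism by Horozov and Kasman \cite{HK}, for particular dressing
operators in several variables.

The further results of \cite{KR}, on the value of $\mu$ for generic $C$, on true
rank and on KP flows, are not needed for Theorem~\ref{thm:main} and are not
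reproved here.

\end{document}
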